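\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\SB{\mathbf{S}M}
\def\TSB{\mathcal{S}}
\def\E{\mathcal{E}}
\def\P{\mathcal{P}}
\def\<{\langle}
\def\>{\rangle}
\def\div{{\rm div}}
\def\Tr{{\rm tr}}
\def\Db{\overline{D}}
\def\Nb{\overline{\nabla}}
\renewcommand{\qedsymbol}{q.e.d.}

\begin{document}

\title[A short proof of the charged positive energy theorems]{A Short Proof of the Positive Energy Theorems for Spin Initial Data with Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Raulot's inequality $\E\geq\sqrt{|\P|^2+Q^2}$ for complete spin initial data sets with charge which satisfy the dominant energy condition and have one asymptotically flat end, the other ends being arbitrary. The proof completes a square in the Riemannian Schr\"odinger--Lichnerowicz identity and does not require solving a Dirac equation. It applies in every dimension $n\geq 3$ and allows trapped inner boundaries.
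\end{abstract}


\maketitle


\section{Introduction}


According to the positive energy theorem, an isolated gravitating system obeying the dominant energy condition has total energy $\E$ at least equal to the length of its linear momentum $\P$. The first results of this kind were obtained by Schoen and Yau \cite{SY79,SY81} with minimal surfaces. Witten \cite{Wit81} then found a spinorial argument, whose analysis was supplied by Parker and Taubes \cite{PT82}. It works on spin manifolds of any dimension, even when they have further complete ends of arbitrary geometry \cite{BC05,CLZ23}.

In the presence of an electric field, the energy also controls the total charge $Q$. In dimension three this was discovered by Gibbons and Hull \cite{GH82} and extended to black holes by Gibbons, Hawking, Horowitz and Perry \cite{GHHP83}. The corresponding boundary value problems were treated by Herzlich \cite{Her98} and by Bartnik and Chru\'sciel \cite{BC05}. A bound for five-dimensional spacetimes appears in \cite{GKLTT94}, and Raulot \cite{Rau25} proved the purely electric inequality for spin initial data of any dimension $n\geq 4$. He has since studied asymptotically anti--de Sitter data, starting from the same Weitzenb\"ock formula \cite{Rau26a}, as well as the equality case of the mass--charge inequality \cite{Rau26b}.

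Other methods are available under additional hypotheses. For time-symmetric data, McCormick \cite{McC26} and Oronzio \cite{Oro26} reduce the inequality to the Riemannian positive mass theorem by conformal changes, with no spin assumption. For one-ended data with trapped boundary and divergence-free electric field, the preprint \cite{OAI26} derives a charged Penrose inequality from an uncharged one. To our knowledge, the argument of \cite{Rau25} has remained the only proof of the general statement, which reads as follows (the terminology is recalled in Section \ref{Definitions}).

\begin{theorem}\label{Main}
Let $(M^n,g,K,E)$, $n\geq 3$, be a complete spin initial data set with charge and without boundary. If the dominant energy condition \eqref{DEC} holds, then every asymptotically flat end satisfies
\[
\E\geq\sqrt{|\P|^2+Q^2}.
\]
\end{theorem}

Nothing is required of the other ends beyond completeness and \eqref{DEC}. When $K=0$, the momentum vanishes and $\E$ is the ADM mass $m$, so the next statement is a special case.

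\begin{theorem}\label{TimeSymmetric}
Let $(M^n,g,0,E)$, $n\geq 3$, be a complete spin initial data set with charge and without boundary, whose scalar curvature satisfies
\[
R\geq (n-1)(n-2)|E|^2+2(n-1)|\div(E)|.
\]
Then $m\geq|Q|$ in every asymptotically flat end.
\end{theorem}

Black holes are modeled by a compact boundary. Let $\nu$ be the unit normal of $\partial M$ pointing into $M$ and let $H=\div_{\partial M}(\nu)$. A component of $\partial M$ is \emph{future trapped} if $\theta_+\leq0$ on it and \emph{past trapped} if $\theta_-\leq 0$ on it, where $\theta_\pm:=H\pm\Tr_{\partial M}(K)$.

\begin{theorem}\label{MainBoundary}
Theorem \ref{Main} remains true if $M$ has a compact boundary, each component of which is future trapped or past trapped.
\end{theorem}

For $n\geq4$ these are the results of \cite{Rau25}, and our purpose is to prove them more simply. We keep the spinorial setting and the operators of that paper, but dispense with its two main steps.

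The first of these steps is a second order Weitzenb\"ock formula for a modified connection $\Nb$ and its Dirac operator $\Db$. It is obtained there by computing $\Db^2$ and by expanding $\Nb^*\Nb$ into sixteen products, whose terms mixing $K$ and $E$ cancel at the end. We compute neither operator. Instead we treat momentum and charge as a single vector of $TM\oplus\mathbb{R}$, add its flux to the Riemannian Witten vector field, and complete a square (Section \ref{Identity}). The zero order terms are then squared lengths of vectors of $TM\oplus\mathbb{R}$, so that no mixed term arises.

The second step is the construction of an asymptotically constant solution of $\Db\psi=0$. Following \cite{BC05}, it uses a weighted Poincar\'e inequality, a Hilbert space completion, the Lax--Milgram theorem and the vanishing of the $L^2$-kernel of $\Db$, after which the mass formula has to be extended to the completion. We keep only the vanishing of the kernel, and prove it directly. It implies that $\|\Db\psi\|_{L^2}$ can be made arbitrarily small among spinors which are exactly constant far out in the chosen end and compactly supported elsewhere, and this is all the inequality needs (Section \ref{Proofs}). Apart from textbook spin geometry, the proof of Theorem \ref{Main} uses only cut-off functions and interior elliptic regularity.

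Several ingredients have earlier sources. Divergence forms of Witten's identity go back to Nester \cite{Nes81}. Nozawa and Shiromizu \cite{NS14} isolated, in four-dimensional spacetimes, a Hermiticity condition on the connection under which such identities simplify, and the symmetry of our endomorphisms $B_X$ plays the same role. A scalar version of the completion of the square is used in \cite{McC26}. The vanishing of the kernel combines the cut-off argument of Gromov and Lawson \cite{GL83} with the fact, used in \cite{Wit81,PT82}, that a nonzero parallel spinor cannot decay at infinity. The computations at infinity and on $\partial M$ are the classical ones \cite{Bar86,GHHP83,Her98}, included to keep the proof self-contained.


\section{Definitions and notations}\label{Definitions}


We use the conventions of \cite{Rau25}. All objects are smooth, and $M$ is taken to be connected, since only the component containing the chosen end matters. An \emph{initial data set with charge} $(M^n,g,K,E)$ consists of a Riemannian manifold, a symmetric $2$-tensor $K$ and a vector field $E$. We identify vectors with covectors by $g$ and put $\pi:=K-\Tr(K)g$. The energy, current and charge densities are
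\begin{gather*}
\mu:=\frac12\big(R-|K|^2+\Tr(K)^2-(n-1)(n-2)|E|^2\big),\\
J:=\div(\pi),\qquad \varpi:=(n-1)\div(E),
\end{gather*}
and the \emph{dominant energy condition} is
\begin{equation}\label{DEC}
\mu\geq\sqrt{|J|^2+\varpi^2}.
\end{equation}

An end of $M$ is \emph{asymptotically flat} if it has coordinates $x\in\mathbb{R}^n\setminus\overline{B}_1(0)$ in which, for $r=|x|$ and some $\tau>(n-2)/2$,
\begin{equation}\label{Decay}
g_{ij}-\delta_{ij}=O_2(r^{-\tau}),\qquad K_{ij}=O_1(r^{-\tau-1}),\qquad E^i=O_1(r^{-\tau-1}),
\end{equation}
and if $\mu$, $J$ and $\varpi$ are integrable on it. Let $S_r$ be the coordinate sphere of radius $r$, with Euclidean outer normal $\overline\nu$ and Euclidean measure $d\overline\sigma$, and let $\omega_{n-1}$ be the volume of the unit sphere. The \emph{energy}, \emph{linear momentum} and \emph{charge} of the end are
\begin{align*}
\E&:=\frac{1}{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}\sum_{i,j}(\partial_ig_{ij}-\partial_jg_{ii})\overline\nu^j\,d\overline\sigma,\\
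\P_i&:=\frac{1}{(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}\sum_j\pi_{ij}\overline\nu^j\,d\overline\sigma,\\
Q&:=\frac{1}{\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}\sum_jE^j\overline\nu^j\,d\overline\sigma.
\end{align*}
The integrability assumption serves only to make these limits exist.

The Majumdar--Papapetrou data illustrate the setting. They are given on $\mathbb{R}^n\setminus\{x_1,\dots,x_l\}$ by $g=U^{2/(n-2)}\delta$, $K=0$ and $E=-\frac{1}{n-2}\nabla\log U$, where $U=1+\sum_jm_j|x-x_j|^{2-n}$ and $m_j>0$. They have one asymptotically flat end and $l$ asymptotically cylindrical ones. All three densities vanish and $\E=Q=\sum_jm_j$, so Theorem \ref{Main} is sharp.


\section{The Schr\"odinger--Lichnerowicz identity with charge}\label{Identity}


\subsection{Spinorial preliminaries}

We refer to \cite[Chapter II]{LM89} for the standard facts used here. Let $\SB$ be the complex spinor bundle of $M$. In every dimension we work on $\TSB:=\SB\oplus\SB$, with the direct sum connection $\nabla$ and with
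\[
X\cdot(\psi_1,\psi_2):=(X\cdot\psi_1,-X\cdot\psi_2),\qquad\gamma(\psi_1,\psi_2):=(\psi_2,\psi_1).
\]
Throughout, $\<\,,\,\>$ is the \emph{real part} of the Hermitian product and $e_1,\dots,e_n$ is a local orthonormal frame. Clifford multiplication is parallel and skew-symmetric, and $X\cdot X\cdot\psi=-|X|^2\psi$. In particular,
\begin{equation}\label{Trace}
\sum_{i,j}a_{ij}\,e_i\cdot e_j\cdot\psi=-\Tr(a)\psi\qquad\text{for every symmetric matrix }a.
\end{equation}
The map $\gamma$ is a parallel symmetric involution which anticommutes with Clifford multiplication by vectors. The Dirac operator $D=\sum_ie_i\cdot\nabla_{e_i}$ is elliptic and formally self-adjoint, and it obeys the Schr\"odinger--Lichnerowicz formula
\begin{equation}\label{SL}
D^2=\nabla^*\nabla+\frac R4 .
\end{equation}

We let $TM\oplus\mathbb{R}$ act on $\TSB$ through the parallel linear map
\[
c(X,t)\psi:=X\cdot\gamma\psi+t\,\gamma\psi .
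\]

\begin{lemma}\label{Clifford}
The endomorphism $c(X,t)$ is symmetric, it satisfies
\begin{equation}\label{Norm}
|c(X,t)\psi|^2=(|X|^2+t^2)|\psi|^2,
\end{equation}
and $-\sqrt{|X|^2+t^2}$ is one of its eigenvalues.
\end{lemma}

\begin{proof}
The maps $X\cdot\gamma$ and $\gamma$ are symmetric, anticommute, and have squares $|X|^2$ and $1$. Hence $c(X,t)$ is symmetric with square $|X|^2+t^2$, which gives \eqref{Norm}. It exchanges the two summands of $\TSB$, so it is trace-free, and both square roots of $|X|^2+t^2$ are eigenvalues.
\end{proof}

\subsection{The modified operators}

The tensors $K$ and $E$ enter only through the symmetric endomorphisms
\[
B_X:=\frac12\,c\big(\pi(X),(n-1)g(E,X)\big),\qquad V:=\frac12\,c\big(E,\Tr(K)\big).
\]
The first is made of the integrands defining $\P$ and $Q$. By \eqref{Contraction} below, the second is its Clifford contraction up to a factor. We set
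\[
\Nb_X\psi:=\nabla_X\psi+B_X\psi+X\cdot V\psi,\qquad \Db\psi:=D\psi-V\psi .
\]
Like $D$, the operator $\Db$ is elliptic and formally self-adjoint. The tensors $\Nb-\nabla$ and $\Db-D$ are bounded pointwise by a dimensional constant times $|K|+|E|$.

\begin{lemma}\label{Algebra}
For every spinor $\psi$,
\begin{align}
\sum_ie_i\cdot B_{e_i}\psi&=(n-1)V\psi,\label{Contraction}\\
\sum_i|B_{e_i}\psi|^2-(n-1)|V\psi|^2&=\Big(\frac R4-\frac\mu2\Big)|\psi|^2.\label{Squares}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Trace}, the left side of \eqref{Contraction} equals $\frac12c\big((n-1)E,-\Tr(\pi)\big)\psi$, and $-\Tr(\pi)=(n-1)\Tr(K)$. By \eqref{Norm}, the left side of \eqref{Squares} is $\frac14|\psi|^2$ times
\[
|\pi|^2+(n-1)^2|E|^2-(n-1)\big(|E|^2+\Tr(K)^2\big).
\]
Since $|\pi|^2=|K|^2+(n-2)\Tr(K)^2$, this number equals $R-2\mu$.
\end{proof}

\subsection{The charged divergence identity}

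To a spinor field $\psi$ we attach the vector field $W_\psi$ defined by
\[
g(W_\psi,X):=\<\nabla_X\psi+X\cdot D\psi,\psi\>+\<B_X\psi,\psi\>.
\]
The first term is the one used in the Riemannian positive mass theorem.

\begin{theorem}\label{Divergence}
On a spin initial data set with charge, every $\psi\in\Gamma(\TSB)$ satisfies
\[
\div(W_\psi)=|\Nb\psi|^2-|\Db\psi|^2+\frac12\<\mu\psi+c(J,\varpi)\psi,\psi\>.
\]
\end{theorem}

\begin{proof}
Write $b_i=B_{e_i}\psi$ and $v=V\psi$. The first term of $W_\psi$ has divergence
\[
\<D^2\psi-\nabla^*\nabla\psi,\psi\>+|\nabla\psi|^2-|D\psi|^2 .
\]
In the second term, $B_X$ is symmetric, and $\sum_i(\nabla_{e_i}B)_{e_i}=\frac12c(J,\varpi)$ because $c$ is parallel. With \eqref{SL} we obtain
\begin{equation}\label{Raw}
\div(W_\psi)=|\nabla\psi|^2+2\sum_i\<\nabla_{e_i}\psi,b_i\>-|D\psi|^2+\frac R4|\psi|^2+\frac12\<c(J,\varpi)\psi,\psi\>.
\end{equation}
By \eqref{Contraction} we have $\sum_ie_i\cdot(\nabla_{e_i}\psi+b_i)=D\psi+(n-1)v$. As Clifford multiplication is skew-symmetric, it follows that
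\begin{align*}
|\Nb\psi|^2&=\sum_i|\nabla_{e_i}\psi+b_i|^2-2\<D\psi+(n-1)v,v\>+n|v|^2,\\
|\Db\psi|^2&=|D\psi|^2-2\<D\psi,v\>+|v|^2.
\end{align*}
We subtract and then use \eqref{Squares}:
\begin{align*}
|\Nb\psi|^2-|\Db\psi|^2&=\sum_i|\nabla_{e_i}\psi+b_i|^2-|D\psi|^2-(n-1)|v|^2\\
&=|\nabla\psi|^2+2\sum_i\<\nabla_{e_i}\psi,b_i\>-|D\psi|^2+\Big(\frac R4-\frac\mu2\Big)|\psi|^2 .
\end{align*}
Comparison with \eqref{Raw} gives the identity.
\end{proof}

\begin{corollary}\label{Integral}
Assume \eqref{DEC}. Let $\Omega\subset M$ be a closed domain with smooth, possibly empty, boundary and outer unit normal $N$. If the support of $\psi\in\Gamma(\TSB)$ meets $\Omega$ in a compact set, then
\[
\int_\Omega|\Nb\psi|^2\leq\int_\Omega|\Db\psi|^2+\int_{\partial\Omega}g(W_\psi,N).
\]
\end{corollary}

\begin{proof}
The last term in Theorem \ref{Divergence} is nonnegative by \eqref{Norm}, \eqref{DEC} and the Cauchy--Schwarz inequality. Now apply the divergence theorem.
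\end{proof}

\begin{remark}
Expanding $B_X+X\cdot V$ shows that $\Nb$ is the connection of \cite{Rau25}. Thus Theorem \ref{Divergence} is the divergence form of \cite[Theorem 4]{Rau25}. We never need the expanded expression.
\end{remark}


\section{Proofs of the positive energy theorems}\label{Proofs}


Fix an asymptotically flat end. For large $r$, let $M_r$ be the complement in $M$ of the part $\{|x|>r\}$ of this end, and let $\nu_r$ be its outer unit normal along $S_r$. We write $\|\cdot\|$ for the $L^2$-norm on $M$ and $C_c^\infty$ for the space of smooth compactly supported sections of $\TSB$. We begin with the flux at infinity.

\begin{proposition}\label{Flux}
There is a spinor field $\psi_0$, supported in the chosen end, such that $\Db\psi_0\in L^2$ and
\[
\lim_{r\to\infty}\int_{S_r}g(W_{\psi_0},\nu_r)=\frac{n-1}{2}\,\omega_{n-1}\Big(\E-\sqrt{|\P|^2+Q^2}\Big).
\]
\end{proposition}

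\begin{proof}
Reflecting a coordinate does not change $\E$, $|\P|$ or $Q$, so we may assume that the chart is positively oriented. With $G=(g_{ij})$, consider the orthonormal frame $e_i=\sum_j(G^{-1/2})_{ij}\partial_j$. The end is simply connected, so this frame lifts to the spin structure. This gives a trivialization of $\TSB$ in which $\gamma$ and multiplication by $e_i$ are constant matrices, and in which
\[
\nabla_{e_j}\psi=e_j(\psi)+\frac14\sum_{k,l}g(\nabla_{e_j}e_k,e_l)\,e_k\cdot e_l\cdot\psi .
\]
Identify $\P$ with $\sum_i\P_ie_i$. By Lemma \ref{Clifford}, there is a constant unit spinor $\psi_0$ with
\begin{equation}\label{Eigen}
c(\P,Q)\psi_0=-\sqrt{|\P|^2+Q^2}\,\psi_0 .
\end{equation}
We multiply it by a function equal to $0$ for $r\leq 2$ and to $1$ for $r\geq3$, and extend it by zero to $M$. The computations below take place where $r>3$.

From \eqref{Decay} we have $e_k=\partial_k-\frac12\sum_l(g_{kl}-\delta_{kl})\partial_l+O_1(r^{-2\tau})$, and so
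\[
g(\nabla_{e_j}e_k,e_l)=\frac12(\partial_kg_{jl}-\partial_lg_{jk})+O(r^{-2\tau-1}).
\]
In particular $\Db\psi_0=O(r^{-\tau-1})$, which is square integrable because $2\tau+2>n$. Moreover, \eqref{Trace} and the relation $e_j\cdot e_k=-e_k\cdot e_j-2\delta_{jk}$ give
\[
\sum_{j,k,l}(\partial_kg_{jl}-\partial_lg_{jk})\,e_j\cdot e_k\cdot e_l=-2Y,\qquad Y:=\sum_{k,l}(\partial_kg_{kl}-\partial_lg_{kk})e_l .
\]
Hence $D\psi_0=-\frac14Y\cdot\psi_0+O(r^{-2\tau-1})$. Since $|\psi_0|=1$, we also have $\<\nabla_X\psi_0,\psi_0\>=0$. Therefore
\begin{align*}
g(W_{\psi_0},\nu_r)={}&\frac14g(Y,\nu_r)+\frac12\sum_i\pi(\nu_r,e_i)\<e_i\cdot\gamma\psi_0,\psi_0\>\\
&+\frac{n-1}{2}g(E,\nu_r)\<\gamma\psi_0,\psi_0\>+O(r^{-2\tau-1}),
\end{align*}
and the spinor products on the right are constants. Replacing the metric, frame, normal and measure by the Euclidean ones produces further errors $O(r^{-2\tau-1})$. All the errors integrate over $S_r$ to $O(r^{n-2-2\tau})$, which tends to zero. The flux thus converges to $\frac{n-1}{2}\omega_{n-1}\big(\E+\<c(\P,Q)\psi_0,\psi_0\>\big)$, and \eqref{Eigen} concludes the proof.
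\end{proof}

\subsection{The case without boundary}

The following fact takes the place of the existence theory for the Dirac equation.

\begin{proposition}\label{Dense}
If the data are as in Theorem \ref{Main} and have an asymptotically flat end, then $\Db(C_c^\infty)$ is dense in $L^2$.
\end{proposition}

\begin{proof}
Let $\zeta\in L^2$ be orthogonal to $\Db(C_c^\infty)$. We must show that $\zeta=0$. As $\Db$ is formally self-adjoint, $\Db\zeta=0$ in the sense of distributions, and $\zeta$ is smooth by elliptic regularity.

By completeness, there are smooth compactly supported functions $\chi_k$ with $|\nabla\chi_k|\leq1/k$ which equal $1$ on any given compact set for $k$ large. Corollary \ref{Integral} with $\Omega=M$ yields
\[
\|\Nb(\chi_k\zeta)\|\leq\|\Db(\chi_k\zeta)\|=\|\nabla\chi_k\cdot\zeta\|\leq\frac1k\|\zeta\| .
\]
Letting $k\to\infty$, we find $\Nb\zeta=0$. Consequently $\big|d|\zeta|^2\big|\leq C(|K|+|E|)|\zeta|^2$ with $C=C(n)$, and Gr\"onwall's inequality gives
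\[
|\zeta(q)|^2\geq|\zeta(p)|^2\exp\Big(-C\int_\alpha(|K|+|E|)\,ds\Big)
\]
for every path $\alpha$ from $p$ to $q$.

Fix $p\in M$ and a large radius $r_0$. Any point $q$ of the end with $|x(q)|\geq r_0$ is reached from $p$ by a fixed path to $S_{r_0}$, an arc of a great circle of $S_{r_0}$, and a radial segment. Since $|K|+|E|=O(r^{-\tau-1})$ with $\tau>0$, the integral along this path is bounded independently of $q$. Thus $|\zeta|^2$ is at least a positive constant times $|\zeta(p)|^2$ on a set of infinite volume. As $\zeta\in L^2$, this forces $\zeta(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\psi_0$ be given by Proposition \ref{Flux} and let $\varphi\in C_c^\infty$. For large $r$, the spinor $\psi_0+\varphi$ equals $\psi_0$ near $S_r$, and its support meets $M_r$ in a compact set. Apply Corollary \ref{Integral} to it on $M_r$, discard the nonnegative left side, and let $r\to\infty$. This gives
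\begin{equation}\label{Final}
0\leq\|\Db\psi_0+\Db\varphi\|^2+\frac{n-1}{2}\,\omega_{n-1}\Big(\E-\sqrt{|\P|^2+Q^2}\Big).
\end{equation}
By Proposition \ref{Dense}, the infimum of the first term over $\varphi\in C_c^\infty$ is zero.
\end{proof}

\subsection{The case of charged black holes}

Let the data now be as in Theorem \ref{MainBoundary}. Choose a locally constant function $\varepsilon:\partial M\to\{\pm1\}$ such that $H+\varepsilon\,\Tr_{\partial M}(K)\leq0$. The map $\rho:=\varepsilon\,c(\nu,0)$ is a symmetric involution of $\TSB_{|\partial M}$, and we denote its $(+1)$-eigenbundle by $F$. Multiplication by $\nu$ anticommutes with $\rho$, and so does multiplication by $\nu\cdot X$ for a unit vector $X$ tangent to $\partial M$. Both therefore exchange $F$ and $F^\perp$. As in \cite{GHHP83,Her98}, we consider spinors with boundary values in $F$.

\begin{proposition}\label{Sign}
If $\rho\psi=\psi$ on $\partial M$, then
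\[
g(W_\psi,\nu)=-\frac12\big(H+\varepsilon\,\Tr_{\partial M}(K)\big)|\psi|^2\geq0 .
\]
\end{proposition}

\begin{proof}
Take $e_n=\nu$. The operator
\[
L\psi:=\nabla_\nu\psi+\nu\cdot D\psi=\sum_{a<n}\nu\cdot e_a\cdot\nabla_{e_a}\psi
\]
involves only tangential derivatives, so it can be applied to the relation $\psi=\rho\psi$. Since $\sum_{a<n}e_a\cdot\nabla_{e_a}\nu=-H$ by \eqref{Trace}, we get $L\psi=-\rho L\psi-H\rho\psi$. Pairing with $\psi=\rho\psi$ gives $\<L\psi,\psi\>=-\frac12H|\psi|^2$. On the other hand, polarizing \eqref{Norm} in $(X,t)$ gives
\[
\<B_\nu\psi,\psi\>=\varepsilon\<B_\nu\psi,c(\nu,0)\psi\>=\frac\varepsilon2\,\pi(\nu,\nu)|\psi|^2=-\frac\varepsilon2\,\Tr_{\partial M}(K)|\psi|^2 .
\]
The result is the sum of these two formulas.
\end{proof}

Let $C_F^\infty$ be the space of those $\varphi\in C_c^\infty$ whose boundary values lie in $F$. In place of interior regularity, we use the standard regularity theorem for local elliptic boundary conditions \cite[Section 7]{BB12}, in the following form.

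\begin{quote}
\emph{Let $M$ have compact boundary, let $\mathcal D$ be the sum of $D$ and a smooth symmetric endomorphism field, and let $F\subset\TSB_{|\partial M}$ be a smooth subbundle such that $\nu\cdot X$ exchanges $F$ and $F^\perp$ for every unit vector $X\in T\partial M$. Then every $\zeta\in L^2$ orthogonal to $\mathcal D(C_F^\infty)$ is smooth up to the boundary.}
\end{quote}

\begin{proof}[Proof of Theorem \ref{MainBoundary}]
The outer normal along $\partial M$ is $-\nu$. By Proposition \ref{Sign}, the contribution of $\partial M$ to Corollary \ref{Integral} is therefore nonpositive for spinors with boundary values in $F$, and it may be dropped. Hence \eqref{Final} holds for all $\varphi\in C_F^\infty$, and it remains to see that $\Db(C_F^\infty)$ is dense in $L^2$.

Let $\zeta\in L^2$ be orthogonal to this space. Then $\zeta$ is smooth up to the boundary and $\Db\zeta=0$. Green's formula gives $\int_{\partial M}\<\nu\cdot\varphi,\zeta\>=0$ for all $\varphi\in C_F^\infty$. Since $\nu\cdot F=F^\perp$, the boundary values of $\zeta$ lie in $F$, and so do those of $\chi_k\zeta$. The proof of Proposition \ref{Dense} now applies unchanged and shows that $\zeta=0$.
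\end{proof}


\section{Perspectives}


The completion of the square is not specific to the Einstein--Maxwell constraints. Let $B$ be any $1$-form with values in the symmetric endomorphisms of $\TSB$, and define $V$ by \eqref{Contraction}. The same computation gives the identity of Theorem \ref{Divergence}, with its last term replaced by
\[
\frac R4|\psi|^2+\<\div(B)\psi,\psi\>-\sum_i|B_{e_i}\psi|^2+(n-1)|V\psi|^2 .
\]
The flux one wishes to bound thus determines both the connection and the energy condition, which may be convenient for other matter fields.

Like \cite{Rau25}, this note concerns only the inequality. The study of the equality case calls for an actual $\Nb$-parallel spinor, which our argument does not construct. We refer to \cite{Rau26b} for results in that direction.


\end{document}
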